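\documentclass[reqno, a4paper]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks, allcolors = blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Rational and Non-Normal Quartic Symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M12, 14J26}
\keywords{Rational surfaces, determinantal varieties, webs of quadrics}

\begin{document}

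\begin{abstract}
We give a necessary and sufficient condition for a rational quartic surface to be a symmetroid. The irreducible quartic symmetroids that are singular along a curve form four families, and their singular loci are of exactly $81$ types. In higher dimensions, every irreducible quartic symmetroid that is not a cone is rational.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A = A_0x_0 + \cdots + A_nx_n$, where the $A_i$ are complex symmetric $(4\times4)$-matrices. The hypersurface $S = \V(F) \subset \PP^n$ with $F = \det A$ is a \emph{quartic symmetroid}, and the \emph{rank} of a point $x$ is the rank of $A(x)$. We call $S$ irreducible if $F$ is. Unless stated otherwise, $n = 3$. A quartic surface with only rational double points is birational to a K3 surface. A rational one is therefore singular along a curve or has a worse isolated singularity.

The general quartic symmetroid has ten nodes and goes back to Cayley \cite{Cay69}. Hels{\o} \cite[Theorem~1.1]{Hel17} showed that a rational one has a double line, a double conic, a triple point or a tacnode. He described the general members of five families: those with a double line of rank $3$, a double line of rank $2$, a double conic, a triple point and a tacnode. They have $4$, $6$, $4$, $6$ and $6$ isolated nodes, and the families have dimensions $21$, $19$, $17$, $21$ and $20$. He points out that this list is not exhaustive. When all singularities are isolated, their possible combinations had been determined by Piontkowski \cite{Pio06}. Quartic surfaces with a singular curve are classified in \cite{Jes16, Ura86}. The symmetroids among them have been studied through examples and general members of certain families \cite{Hel17, Hel19, HR21}.

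We remove the genericity assumptions. A \emph{trope} of $\V(F)$ is a plane on which $F$ restricts to a square. The ideal of a line $L$ is denoted by $I_L$.

\begin{theorem}\label{thm:criterion}
Let $S = \V(F) \subset \PP^3$ be an irreducible quartic surface. If $S$ is singular along a curve, then $S$ is a symmetroid if and only if one of the following holds:
\begin{enumerate}
\item $S$ is singular along a line $L$ and has a trope $\Pi$, and either $L \not\subset \Pi$ or $F$ is a square modulo $I_L^3$;
\item $S$ is singular along a line that lies in three tropes;
\item $S$ is singular along a smooth conic and has three tropes besides the plane of the conic;
\item in suitable coordinates, $F = x_0x_1x_2x_3 + x_0c + x_3c' + d$, where $c, c', d \in \C[x_1,x_2]$ and $cc' - x_1x_2d$ is a square.
\end{enumerate}
If $S$ is normal, is not a cone, and has a singularity that is not a rational double point, then $S$ is a symmetroid if and only if one of the following holds in suitable coordinates:
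\begin{enumerate}
\setcounter{enumi}{4}
\item $F = x_0F_3 + F_4$ with $F_3, F_4 \in \C[x_1,x_2,x_3]$, the cubic $C = \V(F_3) \subset \PP^2$ is reduced with at most double points, and one of the following is true:
\begin{enumerate}
\item $F_4$ cuts out a divisor $2Z$ on $C$, where $Z$ lies in the smooth locus and not on a conic;
\item $C$ is singular, and on its normalisation $F_4$ cuts out the conductor plus twice an effective divisor;
\end{enumerate}
\item $F = (x_0x_1 + f)^2 - q_1q_2$ with quadrics $f, q_1, q_2 \in \C[x_1,x_2,x_3]$, and there are linear forms $a, a', b, b'$ such that $q_1 \equiv aa'$, $q_2 \equiv bb'$ and $2f \equiv ab' + a'b$ modulo $x_1$.
\end{enumerate}
\end{theorem}

This covers every rational quartic surface. The \emph{transversal type} of a component of the singular curve is the singularity that it induces on a general plane section. The \emph{type} of $S$ consists of the shape of the reduced singular curve, the transversal types, and the isolated singularities.

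\begin{theorem}\label{thm:list}
The types of irreducible quartic symmetroids that are singular along a curve are exactly the $81$ in Table~\ref{tab:types}. The types of the rational ones are the first $80$.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllr}
\hline
Singular curve & Transversal types & Isolated singularities & Number\\
\hline
line & $\sA_1$ & $k\sA_1$ $(k \le 8)$; & 32\\
 & & $\sA_3 + k\sA_1$, $\sD_4 + k\sA_1$ $(k \le 4)$; & \\
 & & $\sA_5 + k\sA_1$, $\sD_6 + k\sA_1$ $(k \le 2)$; & \\
 & & $2\sA_3 + k\sA_1$ $(k \le 2)$; & \\
 & & $\sA_3 + \sD_4$, $2\sD_4$, $\sA_7$, $\sD_8$ & \\
line & $\sA_2$ & $k\sA_1$ $(k \le 4)$, $\sA_3$, $\sA_3 + \sA_1$, $\sA_5$ & 8\\
line & $\sA_3$ & $k\sA_1$ $(k \le 2)$, $\sA_3$ & 4\\
line & $\sA_4$ & $k\sA_1$ $(k \le 1)$ & 2\\
two meeting lines & $\sA_1, \sA_1$ & $k\sA_1$ $(k \le 4)$, $\sA_3$, $\sD_4$ & 7\\
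two meeting lines & $\sA_1, \sA_2$ & $k\sA_1$ $(k \le 2)$ & 3\\
two meeting lines & $\sA_2, \sA_2$ & $k\sA_1$ $(k \le 1)$ & 2\\
smooth conic & $\sA_1$ & $2\sA_1 + k\sA_1$, $\sA_3 + k\sA_1$ $(k \le 2)$ & 6\\
\hline
line & $\sA_5$, $\sA_6$, $\sD_4$, $\sD_5$ or $\sE_6$ & none & 5\\
two meeting lines & $\sA_1$ or $\sA_2$; $\sA_3$ or $\sA_4$ & none & 4\\
three concurrent lines & each $\sA_1$ or $\sA_2$ & none & 4\\
chain of three lines & $\sA_1$; $\sA_1$ or $\sA_2$; $\sA_1$ & none & 2\\
conic meeting a line & $\sA_1, \sA_1$ & none & 1\\
\hline
two skew lines & $\sA_1, \sA_1$ & none & 1\\
\hline
\end{tabular}
\medskip
\caption{The types of non-normal, irreducible quartic symmetroids. The value $k = 0$ is always allowed.}
\label{tab:types}
\end{table}

\begin{theorem}\label{thm:components}
The closure in $\PP^{34}$ of the set of non-normal, irreducible quartic symmetroids has four irreducible components. They correspond to the cases $(1)$--$(4)$ and have dimensions $21$, $19$, $17$ and $18$. The closure of the set of rational quartic symmetroids has five irreducible components, which are the five families of Hels{\o}.
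\end{theorem}

\begin{theorem}\label{thm:higher}
For $n \ge 4$, every irreducible quartic symmetroid in $\PP^n$ that is not a cone is rational. Consequently, the irrational ones are precisely the cones over irrational quartic symmetroids in $\PP^3$.
\end{theorem}

\begin{remark}
Together with \cite{Pio06}, Theorem~\ref{thm:list} gives an exhaustive list of the singularities of rational quartic symmetroids. The type does not record the finitely many special points on the singular curve, such as pinch points. Family~(4) is not described in \cite{Hel17}. Its general member has a double line through two triple points, and three isolated nodes. Some non-inclusions between Hels{\o}'s families were found in \cite{HR21}.
\end{remark}

\section{Webs of Quadrics}

\noindent Up to Section~\ref{sec:converse}, $S = \V(F) \subset \PP^3$ is an irreducible quartic surface. We freely scale $F$, change coordinates, and replace $A$ by $g^TAg$ with $g$ invertible. The matrix $A$ defines the web of quadrics $y^TA(x)y = 0$. A vector $y \neq 0$ is a \emph{base point} if the linear form $y^TAy$ is zero.

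We call $A$ \emph{special} if it has a base point $y$ such that the entries of $Ay$ span at most two dimensions. The next lemma is implicit in \cite[Section~7]{Hel17}; compare also \cite{Pio06}.

\begin{lemma}\label{lem:rank3}
If $A$ is not special, then every singular point of rank $3$ is a node. In particular, the rank is at most $2$ along the singular curve.
\end{lemma}

\begin{proof}
Let $y$ span the kernel of $A(p)$. By Jacobi's formula, the differential of $\det A$ at $p$ is a non-zero multiple of $y^TAy$. If $p$ is singular, we may therefore write $A = \left[\begin{smallmatrix} 0 & u^T \\ u & N\end{smallmatrix}\right]$, where $u(p) = 0$ and $N(p)$ is invertible. Near $p$ the surface is given by $u^TN^{-1}u = 0$. The three entries of $u$ are independent, so they are local coordinates and $p$ is a node.
\end{proof}

\begin{proposition}\label{prop:special}
The surface $S$ is defined by a special matrix if and only if it satisfies $(1)$.
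\end{proposition}

\begin{proof}
If $A$ has a row $(0,u,0,0)$ with zero diagonal entry, then $u^2$ divides $\det A$. A special matrix can therefore be written as
\begin{equation}\label{eq:m1}
\begin{bmatrix}
0 & x_1 & x_2 & 0\\
x_1 & l_{11} & l_{12} & l_{13}\\
x_2 & l_{12} & l_{22} & l_{23}\\
0 & l_{13} & l_{23} & l
\end{bmatrix}.
\end{equation}
Its determinant is $(x_2l_{13} - x_1l_{23})^2 - l(x_2^2l_{11} - 2x_1x_2l_{12} + x_1^2l_{22})$. With $L = \V(x_1,x_2)$, these determinants are precisely the quartics
\begin{equation}\label{eq:special}
F = q^2 - lG, \qquad q \in I_L,\quad G \in I_L^2,\quad \deg l = 1.
\end{equation}
They satisfy (1) with $\Pi = \V(l)$.

Conversely, assume (1). If $L \not\subset \Pi$, let $\Pi = \V(x_0)$ and $F|_\Pi = q^2$. Then $q \in I_L$ and $F - q^2 \in I_L^2 \cap (x_0) = x_0I_L^2$.

Otherwise, let $\Pi = \V(x_1)$ and $F \equiv q^2$ modulo $I_L^3$, so that $q \in I_L$. Write $q|_\Pi = x_2a$ and $F|_\Pi = (x_2a')^2$. Then $a' \equiv \pm a$ modulo $x_2$. After adding a multiple of $x_2^2$ to $q$, we get $F - q^2 \in I_L^3 \cap (x_1) = x_1I_L^2$.
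\end{proof}

A general plane section of $S$ is an irreducible quartic curve, so the sum $\delta(S)$ of the $\delta$-invariants of its singularities is at most $3$. The singularities with $\delta = 1$ are $\sA_1$ and $\sA_2$, those with $\delta = 2$ are $\sA_3$ and $\sA_4$, and those with $\delta = 3$ are $\sA_5$, $\sA_6$, $\sD_4$, $\sD_5$ and $\sE_6$. A plane cannot contain a singular curve of degree $3$. Hence each component of the singular curve is a line, a smooth conic or a twisted cubic.

\section{Quartic Symmetroids with a Double Line}

\noindent In this section, $S$ is singular along the line $L = \V(x_1,x_2)$.

\subsection{The matrices}

Consider the matrices
\begin{equation}\label{eq:m2}
\begin{bmatrix}
\lambda & \lambda_1 & \lambda_2 & \lambda_3\\
\lambda_1 & m_1 & 0 & 0\\
\lambda_2 & 0 & m_2 & 0\\
\lambda_3 & 0 & 0 & m_3
\end{bmatrix},
\end{equation}
where $m_1, m_2, m_3 \in I_L$ are pairwise independent, and
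\begin{equation}\label{eq:m4}
\begin{bmatrix}
x_0 & m & ax_2 & a'x_1\\
m & x_3 & bx_2 & b'x_1\\
ax_2 & bx_2 & -x_1 & 0\\
a'x_1 & b'x_1 & 0 & -x_2
\end{bmatrix},
\end{equation}
where $m \in I_L$ and $a,a',b,b' \in \C$.

\begin{proposition}\label{prop:line}
If $S$ is defined by a matrix that is not special, then this matrix can be written as \eqref{eq:m2} or \eqref{eq:m4}. Moreover, $S$ is defined by a matrix \eqref{eq:m2} if and only if $L$ lies in three tropes, and by a matrix \eqref{eq:m4} if and only if it satisfies~$(4)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rank3}, the quadrics along $L$ are all reducible. By Bertini's theorem, either they have a common plane or they are composed with a pencil of planes.

In the first case, $A$ has a principal $(3\times3)$-block $M = x_1M_1 + x_2M_2$. Suppose that $\det M$ is divisible by a square, say by $x_1^2$. Then there is a vector $v \ne 0$ with $M_2v = 0$ and $v^TM_1v = 0$. This follows from Jacobi's formula if $M_2$ has corank $1$, and is clear if the corank is larger. The base point $(0,v)$ makes $A$ special. Hence $\det M$ has three distinct roots, and diagonalising $M$ gives \eqref{eq:m2}.

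If there is no common plane, the quadrics along $L$ form a pencil of binary forms without base points. Such a pencil is spanned by two squares, $y_0^2$ and $y_1^2$. The last two rows of $A$ then involve only $x_1$ and $x_2$. As $A$ is not special, the lower right $(2\times2)$-block has no base point, so we may take it to be $\diag(-x_1,-x_2)$. Row and column operations now give \eqref{eq:m4}.

The determinant of \eqref{eq:m2} is $\lambda m_1m_2m_3 - \sum m_jm_k\lambda_i^2$, where $\{i,j,k\} = \{1,2,3\}$. The planes $\V(m_i)$ are tropes. Conversely, if they are tropes of $S$, then $F \equiv -m_jm_k\lambda_i^2$ modulo $m_i$ for some linear forms $\lambda_i$. Thus $F + \sum m_jm_k\lambda_i^2$ is divisible by $m_1m_2m_3$.

Condition (4) says that
\begin{equation}\label{eq:four}
x_1x_2F = (x_1x_2x_0 + c')(x_1x_2x_3 + c) - \rho^2
\end{equation}
for a binary cubic $\rho$. Taking the Schur complement of the lower right block shows that the determinant of \eqref{eq:m4} satisfies \eqref{eq:four} with
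\[
c' = a^2x_2^3 + a'^2x_1^3, \qquad c = b^2x_2^3 + b'^2x_1^3, \qquad \rho = abx_2^3 + a'b'x_1^3 + x_1x_2m.
\]
Conversely, given \eqref{eq:four}, we absorb the mixed terms of $c'$ and $c$ into $x_0$ and $x_3$. The coefficients of $x_1^6$ and $x_2^6$ in $cc' - \rho^2$ vanish, so $c'$, $c$ and $\rho$ have the displayed form.
\end{proof}

\subsection{The conic bundle}

The planes through $L$ cut out a pencil of conics on $S$. This is a classical tool; see \cite[Chapter~VI]{Jes16} and \cite{Dol23}. Write
\begin{equation}\label{eq:bundle}
F = \Phi + x_0c + x_3c' + d = (x_0,x_3,1)\,Q\,(x_0,x_3,1)^T.
\end{equation}
Here $\Phi$ has bidegree $(2,2)$ in $(x_1,x_2)$ and $(x_0,x_3)$, while $c$, $c'$, $d$ and the entries of the symmetric matrix $Q$ are forms in $x_1, x_2$. The form $\Delta = \det Q$ has degree $8$. We regard $[x_1:x_2]$ as a plane through $L$. Since $F$ is irreducible, $Q$ vanishes nowhere. The tropes through $L$ are the planes where $Q$ has rank $1$. We use the conventions $\sD_2 = 2\sA_1$ and $\sD_3 = \sA_3$.

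\begin{lemma}\label{lem:bundle}
If $\Delta = 0$, then $S$ has no isolated singularities. Otherwise, let $\Pi \supset L$ be a root of $\Delta$ of multiplicity $r \ge 0$. The singular points of $S$ in $\Pi \setminus L$ are as follows.
\begin{enumerate}
\item[(i)] If $r \le 1$, there are none, and $\Pi$ is not a trope.
\item[(ii)] If $r \ge 2$ and $\Pi$ is not a trope, there is at most one, of type $\sA_{r-1}$.
\item[(iii)] If $\Pi$ is a trope, then either they form a subset of a configuration $\sD_r$, or $r \ge 4$ and none of them is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a local parameter at $\Pi$. Diagonalising $Q$ over $\C\{t\}$ identifies $S \setminus L$, near $\Pi$, with an open subset of the family of conics $X^2 + t^iY^2 + t^jZ^2 = 0$. Here $i \le j$ and $i + j = r$. For $i = 0$ and $r \ge 2$, the only singularity is an $\sA_{r-1}$. For $i = 1$ we get $\sD_r$. For $i \ge 2$, the whole fibre is singular. If $\Delta = 0$, the last term is absent and no singular point is isolated.
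\end{proof}

For general $q$, $l$ and $G$, we can write \eqref{eq:special} as
\begin{equation}\label{eq:general}
F = (x_1x_3 + \beta)^2 - x_0(2\gamma x_3 + \eta x_0 + \varepsilon),
\end{equation}
where $\beta,\gamma,\eta,\varepsilon \in \C[x_1,x_2]$ have degrees $2,2,2,3$. In the chart $x_1 = 1$, put $t = x_2$ and $w = x_3 + \beta - \gamma x_0$. The surface becomes
\begin{equation}\label{eq:PR}
w^2 = x_0(Px_0 + R), \qquad P = \gamma^2 + \eta, \quad R = \varepsilon - 2\beta\gamma,
\end{equation}
and $\Delta = -R^2/4$. The squares form a closed set. Hence $\Delta$ is a square for every surface that satisfies (1).

\begin{proposition}\label{prop:bound}
Let $S$ be a symmetroid whose singular curve is a line or two meeting lines. Then its isolated singularities appear in the first or the fifth row of Table~\ref{tab:types}, respectively.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:special} and \ref{prop:line}, a singular line $L$ satisfies (1), (2) or (4). We may assume that $\Delta \neq 0$. By Lemma~\ref{lem:bundle}, a second singular line uses a root of multiplicity at least $4$.

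In case (1), all multiplicities are even. The isolated singularities are therefore a sum of terms $\sA_{2k-1}$ and $\sD_{2k}$ with $\sum k \le 4$. If there is a second line, then $\sum k \le 2$.

In case (2), each of the three tropes has multiplicity at least $2$. Their multiplicities are $(2,2,2)$, $(3,2,2)$, $(4,2,2)$ or $(3,3,2)$. The isolated singularities form a subset of $8\sA_1$, $\sA_3 + 4\sA_1$, $\sD_4 + 4\sA_1$ or $2\sA_3 + 2\sA_1$, respectively. A second line leaves at most four nodes.

In case (4), the sections by $\V(x_1)$ and $\V(x_2)$ contain $3L$, so they have no singular point outside $L$. By \eqref{eq:four}, the singular points outside $L$ are of types $\sA_{2k-1}$ with $\sum k \le 3$.
\end{proof}

\subsection{Degenerate lines}\label{sec:degenerate}

Suppose that $L$ is a double line whose transversal type is not $\sA_1$. Then $\Phi \neq 0$, and its discriminant with respect to $(x_1,x_2)$ vanishes. By unique factorisation, we may assume that $\Phi$ is one of
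\[
\text{(a) } x_1^2x_0x_3, \qquad \text{(b) } x_1^2x_0^2, \qquad \text{(c) } (x_0x_1 + x_2x_3)^2.
\]
In (a) and (b), the section by $\V(x_1)$ contains $3L$, so it has no singular point outside $L$. In (c), we may take $\V(x_1)$ to be a general plane through $L$. It therefore suffices to use the chart $x_1 = 1$, $t = x_2$.

In case (a), the surface is
\begin{equation}\label{eq:uv}
(x_0 + c')(x_3 + c) = e(t), \qquad e = cc' - d \neq 0, \quad \deg e \le 6,
\end{equation}
and $\Delta = e/4$. In cases (b) and (c), completing the square gives
\begin{equation}\label{eq:wR}
w^2 + R(t)x_3 + e(t) = 0, \qquad e = d - c^2/4,
\end{equation}
and $\Delta = -R^2/4$. Here $R = c'$ in (b) and $R = c' - tc$ in (c). The singular points of \eqref{eq:wR} lie over the common roots of $R$ and $e$. There is a node if the root is simple for $R$, and a singular line if it is multiple for both $R$ and $e$. There are no other singularities.

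The type of $L$ is $\sA_2$ precisely when the cubic term $x_0c + x_3c'$ does not vanish on the double tangent. In (a) and (b), this means that $x_1$ does not divide both $c$ and $c'$. In (c), it means that $R \neq 0$. In particular,
\begin{equation}\label{eq:cone}
\text{if $L$ has type $\sA_2$ and $\Delta = 0$, then $S$ is a cone,}
\end{equation}
because we are then in case (b) with $c' = 0$.

\begin{proposition}\label{prop:degenerate}
Let $S$ be a symmetroid with $\delta(S) \le 2$, whose singular curve is a line or two meeting lines. Then its type appears in Table~\ref{tab:types}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:bundle}, we may assume that $L$ does not have type $\sA_1$ and that $\Delta \ne 0$.

In case (a), $L$ is the only singular curve, and neither (2) nor (4) holds. Hence (1) holds and $e$ is a square. The isolated singularities are of types $\sA_{2k-1}$ with $2\sum k = \deg e$. In cases (b) and (c), they are at most $\deg R$ nodes. This settles a single line of type $\sA_2$.

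Suppose that $L$ has type $\sA_3$ or $\sA_4$. Then we are in (a) or (b), and $x_1$ divides $c$ and $c'$. Thus $\deg e \le 4$ in (a) and $\deg R \le 2$ in (b), which settles $\sA_3$. Write $\Phi = x_1^2\varphi$. Give $x_1$ and $x_2$ the weights $2$ and $1$. The part of $F$ of lowest weight is
\[
\varphi x_1^2 + (c_0x_0 + c_0'x_3)x_1x_2^2 + d_0x_2^4, \qquad d_0 \ne 0.
\]
The type is $\sA_3$ unless $(c_0x_0 + c_0'x_3)^2 = 4d_0\varphi$. So type $\sA_4$ forces case (b) with $c'_0 = 0$, and $\deg R \le 1$.

Finally, a second singular line requires (b) or (c). It uses a root of $R$ of multiplicity at least $2$, and at least $3$ if its type is $\sA_2$. This leaves at most two nodes or one node, respectively.
\end{proof}

\section{Quartic Symmetroids with a Double Conic Section}

\noindent Consider the matrix
\begin{equation}\label{eq:m3}
\begin{bmatrix}
0 & x_0 & l_1 & l_3\\
x_0 & 0 & l_4 & l_2\\
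l_1 & l_4 & 0 & x_0\\
l_3 & l_2 & x_0 & 0
\end{bmatrix},
\qquad \text{with determinant } (l_3l_4 - l_1l_2 - x_0^2)^2 - 4x_0^2l_1l_2.
\end{equation}
The exclusion of twisted cubics in the next lemma is due to Hels{\o} \cite[Proposition~5.1]{Hel17}.

\begin{lemma}\label{lem:conic}
Suppose that $A$ is not special, and let $\Gamma$ be a component of the singular curve that is not a line. Then $\Gamma$ is a conic, and $A$ can be written as \eqref{eq:m3} with $\Gamma \subset \V(x_0)$.
\end{lemma}

\begin{proof}
There is no point of multiplicity at least $3$ on $S$, since its join with $\Gamma$ would be a component of $S$. So the rank is exactly $2$ along $\Gamma \cong \PP^1$. The two planes of each quadric define an unramified double cover of $\Gamma$, which splits. The quadrics are thus products $hh'$, where $h$ and $h'$ are morphisms from $\Gamma$ to the space of planes, and $\deg h + \deg h' = \deg\Gamma$.

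Neither $h$ nor $h'$ is constant, since the span of $\Gamma$ is not contained in $S$. We may assume that $h$ is a pencil. All the quadrics in the span of $\Gamma$ contain its axis. If $\Gamma$ is a twisted cubic, then $A$ has a principal $(2\times2)$-block of zeros, and $F$ is a square. Hence $\Gamma$ is a conic in a plane $\V(x_0)$, and $h'$ is also a pencil.

The two axes are skew. Otherwise, all the quadrics in $\V(x_0)$ would be singular at a common point. So the diagonal $(2\times2)$-blocks of $A$ can be taken to be $x_0U$ and $x_0U'$, with $U$ and $U'$ constant. A vector in the kernel of $U$ or $U'$ would make $A$ special. Both are therefore invertible, which gives \eqref{eq:m3}.
\end{proof}

Let $S$ be singular along a smooth conic $\Gamma = \V(x_0,q)$. Then $F \in (x_0,q)^2$. After completing the square, we have for all $s \in \C$ that
\begin{equation}\label{eq:Ks}
F = (q + sx_0^2)^2 - x_0^2K_s, \qquad K_s = K_0 + 2sq + s^2x_0^2.
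\end{equation}
Each quadric $K_s$ has rank at least $2$, because $F$ is irreducible.

\begin{proposition}\label{prop:conic}
The following are equivalent: $S$ has three tropes besides $\V(x_0)$; two of the $K_s$ have rank $2$; $S$ is defined by a matrix \eqref{eq:m3}.
\end{proposition}

\begin{proof}
Suppose that $F = g^2$ on a plane $\Pi \ne \V(x_0)$. Then $(q - g)(q + g) = x_0^2K_0$ on $\Pi$. The form $x_0$ cannot divide both factors, since $\Gamma$ contains no line. Hence $g = \pm(q + sx_0^2)$ for some $s$, and $\Pi$ is a component of $\V(K_s)$. Three tropes therefore give two quadrics $K_s$ of rank $2$.

Given two such quadrics, we may assume that they are $K_0 = 4l_1l_2$ and $K_2 = 4l_3l_4$. Then $q = l_3l_4 - l_1l_2 - x_0^2$, and $F$ is the determinant of \eqref{eq:m3}.

For such a determinant, the planes $\V(l_i)$ are tropes. They differ from each other and from $\V(x_0)$, since $F$ is irreducible and $\Gamma$ is smooth.
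\end{proof}

We now use the classical description of $S$ as a projection of an intersection of two quadrics \cite[Section~8.6]{Dol12}.

\begin{proposition}\label{prop:conic-types}
The types of symmetroids whose singular curve is a smooth conic are exactly the six in Table~\ref{tab:types}. These surfaces are rational.
\end{proposition}

\begin{proof}
There is no singular line, so $A$ is not special and can be written as \eqref{eq:m3}. Since $l_1l_2$ does not vanish on $\Gamma$, the transversal type is $\sA_1$.

Let $X \subset \PP^4$ be defined by $Q_1 = w^2 - l_1l_2$ and $Q_2 = (w + x_0)^2 - l_3l_4$. Both quadrics have rank $3$, and $Q_3 = Q_2 - Q_1 = 2x_0w - q$ has rank $5$. The point $o$ where $x = 0$ lies on $\V(Q_3) \setminus X$, and $T = \V(x_0)$ is the tangent hyperplane to $\V(Q_3)$ at $o$. Eliminating $w$ gives $X \setminus T \cong S \setminus \Gamma$.

Conversely, take two quadrics of rank $3$ with irreducible intersection $X$, a smooth member $Q_3$ of their pencil, and a point $o \in \V(Q_3) \setminus X$. Scale them so that $Q_1(o) = Q_2(o) = 1$, and let $w$ and $w + x_0$ be the polar forms of $o$. This recovers the above situation.

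The two $3$-dimensional spaces of linear forms in which $Q_1$ and $Q_2$ are written share exactly one form $z$, up to scalar. Up to scalar, each quadric is of the shape $z^2 - uv$ or $zu - v^2$. They are not both of the second shape, since $Q_3$ has rank $5$. Write $Q_3 = Q_2 - \alpha Q_1$ after rescaling.

Suppose that $Q_1 = z^2 - uv$ and $Q_2 = z^2 - u'v'$, so $\alpha \neq 0,1$. The singularities of $X$ are nodes at the coordinate points of $u, v, u', v'$. They lie in $T$ if and only if $v, u, v', u'$, respectively, vanish at $o$. If $uv = u'v' = 0$ at $o$, then $o \in X$. All other patterns occur. So two, three or four nodes lie outside $T$.

Suppose that $Q_1 = z^2 - uv$ and $Q_2 = zu' - v'^2$, so $\alpha \ne 0$. Then $X$ has nodes at the coordinate points of $u$ and $v$, and an $\sA_3$ at that of $u'$. They lie in $T$ if and only if $v, u, z$, respectively, vanish at $o$. If $z = uv = 0$ at $o$, then $o \in X$. All other patterns occur. This gives $2\sA_1$ and $\sA_3 + k\sA_1$ with $k \le 2$.

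In both cases, $X$ is rational.
\end{proof}

\section{Quartic Symmetroids with Skew Lines or Rational Sections}

\noindent We need the following result \cite[Theorem~B, Proposition~1.11 and 4.4]{Bea00}. Let $C$ be an integral plane curve of degree $k$. Let $\theta$ be a torsion-free sheaf of rank $1$ on $C$ with $H^0(\theta(-1)) = 0$ and a perfect symmetric pairing $\theta \times \theta \to \OO_C(k-1)$. Then $\theta$ is the cokernel of a symmetric matrix of linear forms whose determinant defines $C$. Such a sheaf always exists, so every irreducible quartic cone is a symmetroid.

\begin{proposition}\label{prop:skew}
If the singular curve of $S$ consists of two skew lines, then $S$ is an irrational symmetroid of the last type in Table~\ref{tab:types}.
\end{proposition}

\begin{proof}
If the lines are $\V(x_0,x_1)$ and $\V(x_2,x_3)$, then $F$ has bidegree $(2,2)$. It defines a curve $E \subset \PP^1 \times \PP^1$. Outside the two lines, $S$ is a $\C^*$-bundle over $E$. Hence $E$ is smooth of genus $1$, both lines have type $\sA_1$, and there are no isolated singularities. Every smooth $E$ gives such a surface. A branch point of $E \to \PP^1$ yields a trope through one of the lines, so (1) holds for the other.
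\end{proof}

\begin{proposition}\label{prop:genus0}
The types of symmetroids with $\delta(S) = 3$ are exactly the sixteen in the middle part of Table~\ref{tab:types}. Each occurs on a rational symmetroid.
\end{proposition}

\begin{proof}
Suppose that $p$ is an isolated singularity. Then $S$ is not a cone with vertex $p$. By Bertini's theorem, a general plane section through $p$ is an irreducible quartic curve. Its $\delta$-invariants add up to at least $4$, which is impossible.

Proposition~\ref{prop:special} and Lemma~\ref{lem:conic} exclude a twisted cubic, and Proposition~\ref{prop:skew} excludes two skew lines. Three pairwise skew lines are impossible, since the quadric through them would lie in $S$. A plane containing a singular conic, smooth or not, meets $S$ in that conic only. So any further singular line meets the conic. This leaves the five shapes in the table.

The thirteen types in which all lines pass through a point are realised by cones. Indeed, all thirteen combinations occur on rational plane quartics \cite{Nam84}.

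In the other two cases, let $L$ be an outer line of the chain, or the line meeting the conic. A general plane through $L$ meets the singular curve outside $L$, so $\Delta = 0$. As $S$ is not a cone, \eqref{eq:cone} shows that $L$ has type $\sA_1$. By Bertini's theorem, the residual conic in such a plane is reduced, so it is a pair of distinct lines. Hence a singular conic of $S$ also has type $\sA_1$.

The three remaining types are realised by the rational surfaces defined by
\begin{gather*}
x_0^2x_2^2 + x_1^2x_3^2 + x_0^2x_3^2, \qquad (x_0x_2 + x_1x_3)^2 + x_0^2x_2x_3,\\
(x_1x_3 - x_2^2)^2 - x_0^2x_1x_2.
\end{gather*}
Each satisfies (1) with $\Pi = \V(x_0)$.
\end{proof}

\section{Quartic Symmetroids with a Triple Point or a Tacnode}

\noindent In this section, $S$ is normal and not a cone, and $p = [1:0:0:0]$ is a singular point that is not a rational double point. A matrix defining $S$ is not special, so $p$ has rank $1$ or $2$ by Lemma~\ref{lem:rank3}. For related matrix computations, see \cite{Pio06} and \cite[Sections~6, 7 and 10]{Hel17}. For a general triple point, the criterion is due to Jessop \cite[Article~93]{Jes16}.

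\begin{proposition}\label{prop:tacnode}
If $S$ is defined by a matrix of rank $2$ at $p$, then it satisfies $(6)$. Every surface that satisfies $(6)$ is a symmetroid.
\end{proposition}

\begin{proof}
Write $A = \left[\begin{smallmatrix} x_0H + N & B \\ B^T & D\end{smallmatrix}\right]$, where $H = \left[\begin{smallmatrix} 0&1\\1&0\end{smallmatrix}\right]$ and $N$, $B$, $D$ do not involve $x_0$. Near $p$, the surface is given by $\det(D - B^T(H+N)^{-1}B) = 0$. The quadratic part $\det D$ has rank at most $1$, since $p$ is not of type $\sA_k$. So either $D = x_1D_0$ with $D_0$ constant, or we may assume that $D = \left[\begin{smallmatrix} 0&x_1\\x_1&x_2\end{smallmatrix}\right]$.

In the second case, let $(u,v)$ be the first column of $B$. The forms $u, v, x_1$ are independent, since $A$ is not special. On $\V(x_1)$, the cubic part of the equation is $-2x_2uv$. This is neither zero nor a cube, so $p$ has type $\sD_k$, a contradiction.

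Hence $D = x_1D_0$, and $D_0$ is invertible since $A$ is not special. We may write $A$ as
\begin{equation}\label{eq:m6}
\begin{bmatrix}
l_1 & x_0 + l & a & a'\\
x_0 + l & l_2 & b & b'\\
a & b & 0 & -2x_1\\
a' & b' & -2x_1 & 0
\end{bmatrix}.
\end{equation}
Its determinant is $4((x_0x_1 + f)^2 - q_1q_2)$, where $q_1 = aa' + x_1l_1$, $q_2 = bb' + x_1l_2$ and $2f = ab' + a'b + 2x_1l$. This proves both claims.
\end{proof}

\begin{proposition}\label{prop:triple}
The surface $S$ is defined by a matrix of rank $1$ at $p$ if and only if it satisfies $(5)$.
\end{proposition}

\begin{proof}
Such a matrix is $\left[\begin{smallmatrix} x_0 + l & b^T \\ b & M\end{smallmatrix}\right]$, where $l$, $b$, $M$ do not involve $x_0$. It exists if and only if $F = x_0F_3 + F_4$ with
\begin{equation}\label{eq:triple}
F_3 = \det M, \qquad F_4 \equiv -b^T\adj(M)\,b \pmod{F_3}.
\end{equation}
Assume \eqref{eq:triple}. We have $F_3 \ne 0$, as $S$ is not a cone.

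Suppose that $x_1^2$ divides $F_3$, and let $\ell = \V(x_1) \subset \PP^2$. There is a nowhere vanishing vector $v$ of binary forms on $\ell$ such that, for every $\xi \in \ell$, the vector $v(\xi)$ is a base point of $M$ in the kernel of $M(\xi)$. If $M|_\ell$ has generic rank $2$, take a generator of its kernel and use Jacobi's formula. Otherwise $M|_\ell$ has a constant kernel of dimension at least $2$, and we take a vector in it that is isotropic for the coefficient of $x_1$. At a zero $\xi$ of $v^Tb$, the base point $(0,v(\xi))$ makes $A$ special. Hence $C$ is reduced.

Suppose that $C$ has a triple point $\xi$, so that $F_3 \in \C[x_2,x_3]$, say. If $M(\xi) = 0$, then $S$ is singular along the line over $\xi$. Otherwise, normalise the conic $M(\xi)$ to $y_1^2$ or $y_1y_2$. In the first case, the complementary $(2\times2)$-minor of $M$ vanishes identically. In the second, the entries of $M$ satisfy $m_{33} = 0$ and $m_{13}m_{23} = 0$. Either way, in a suitable basis $M$ has a row that vanishes except for one off-diagonal entry. Then $C$ is not reduced. So $C$ has at most double points.

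The cokernel $\theta$ of $M \colon \OO(-1)^3 \to \OO^3$ is torsion-free of rank $1$ on $C$, and $H^0(\theta(-1)) = 0$. The matrix $\adj M$ induces a perfect pairing $\theta\times\theta \to \OO_C(2)$. Every section of $\theta(1)$ is the image of a vector $b$ of linear forms. So \eqref{eq:triple} says that $F_4|_C = -\langle\sigma,\sigma\rangle$ for some $\sigma \in H^0(\theta(1))$.

On a reduced curve with only double points, a torsion-free sheaf of rank $1$ is the direct image of a line bundle on a partial normalisation \cite[Section~7]{Bas63}. Let $\theta(-1)$ come from the line bundle $\mathcal{N}$ on $C'$. By duality, $\mathcal{N}^2 \cong \omega_{C'}$.

If $C' = C$, then $F_4$ cuts out $2Z$, where $Z$ is the divisor of $\sigma$. A singular point of $C$ in $Z$ would be singular on $\V(F_4)$, and would give a singular line of $S$. Moreover, $H^0(\OO_C(2)(-Z)) = H^0(\theta(-1)) = 0$. This is (5a).

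If $C' \neq C$, then $C'$ is smooth. Indeed, every other partial normalisation of a cubic with double points has a component on which $\omega_{C'}$ has degree $-1$. The pairing then shows that the divisor of $F_4$ on $C'$ is the conductor plus twice the divisor of $\sigma$. This is (5b).

Conversely, in case (5a) put $\theta = \OO_C(Z)(-1)$. Then $\theta(-1)$ has order $2$ and no sections. If $C$ is irreducible, \cite{Bea00} provides $M$. If $C$ is reducible, it is a triangle or a conic with a secant, since $\operatorname{Pic} C$ has torsion. There is then only one line bundle of order $2$, and $M$ is
\[
\begin{bmatrix} 0&x_3&x_2\\ x_3&0&x_1\\ x_2&x_1&\epsilon x_3\end{bmatrix}, \qquad \epsilon = 0 \text{ or } 1,
\]
which has corank $1$ along all of $C$. In case (5b), let $\theta(-1)$ be the direct image of the line bundle of degree $-1$ on each component of the normalisation. Apply \cite{Bea00} to each component of $C$, and let $M$ be the direct sum.

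In both cases, the hypothesis gives a section $\sigma$ such that $\langle\sigma,\sigma\rangle$ and $F_4$ have the same divisor on $C'$. Scaling $\sigma$ on each connected component of $C'$ gives \eqref{eq:triple}.
\end{proof}

\section{Proofs of Theorems \ref{thm:criterion}, \ref{thm:list} and \ref{thm:components}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $S$ be a symmetroid with a singular curve. If $A$ is special, then (1) holds by Proposition~\ref{prop:special}. Otherwise (2), (3) or (4) holds, by Proposition~\ref{prop:line}, Lemma~\ref{lem:conic} and Proposition~\ref{prop:conic}. The same propositions show that each condition is sufficient. The normal case is covered by Propositions~\ref{prop:tacnode} and \ref{prop:triple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Propositions~\ref{prop:degenerate}, \ref{prop:conic-types}, \ref{prop:skew} and \ref{prop:genus0}, no other types occur. The last three of these also prove existence from the eighth row on. Rational symmetroids for the first seven rows are given in Examples~\ref{ex:ordinary}--\ref{ex:tacnodal}.
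\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Let $\Sigma_1, \Sigma_2, \Sigma_3, \Sigma_4$ and $\Sigma_6$ be the closures of the sets of surfaces defined, in some coordinates, by \eqref{eq:m1}, \eqref{eq:m2}, \eqref{eq:m3}, \eqref{eq:m4} and \eqref{eq:m6}. Define $\Sigma_5$ in the same way from the matrices with a point of rank $1$. These varieties are irreducible, and $\Sigma_4 \subset \Sigma_5$. The five other than $\Sigma_4$ are Hels{\o}'s families. Their general members are rational, and their dimensions are $21$, $19$, $17$, $21$ and $20$ \cite[Theorem~1.1]{Hel17}. By the above, the two closures in the theorem are $\Sigma_1 \cup \dots \cup \Sigma_4$ and the union of Hels{\o}'s families.

A general member of $\Sigma_4$ determines $L$, two planes through $L$ and two points on $L$. These depend on $8$ parameters. The cubics $c, c', \rho$ with $cc' \equiv \rho^2$ modulo $x_1x_2$ depend on $10$ more, and $F$ determines them up to the sign of $\rho$. So $\dim\Sigma_4 = 18$.

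It remains to exclude inclusions. The members of $\Sigma_1$, $\Sigma_2$ and $\Sigma_4$ have a singular line, and a general member of $\Sigma_3$ does not. Every member of $\Sigma_1$ has a singular line for which $\Delta$ is a square. Every member of $\Sigma_2$ has a singular line in a plane where $F$ is a square. Examples~\ref{ex:2A3} and \ref{ex:four} therefore show that $\Sigma_2 \not\subset \Sigma_1$ and $\Sigma_4 \not\subset \Sigma_1 \cup \Sigma_2$. The dimensions exclude the other inclusions among these four.

General members of $\Sigma_5$ and $\Sigma_6$ are normal, and the latter have no triple point. In view of the dimensions, we only need that $\Sigma_2$ and $\Sigma_3$ are not contained in $\Sigma_5 \cup \Sigma_6$. Each member of this union has a point of multiplicity at least $3$, or an equation $x_0^2x_1^2 + x_0x_1F_2 + F_4$ with $F_2, F_4 \in \C[x_1,x_2,x_3]$. Both are impossible for a surface with only rational double points, normal crossings and pinch points. Example~\ref{ex:2A3} with $a \ne 1$ is such a surface. So is a general member of $\Sigma_3$, where $l_1l_2$ has four simple zeros on the conic.
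\end{proof}

\section{Quartic Surfaces with Many Isolated Singularities}\label{sec:converse}

\noindent For two of Hels{\o}'s families, the number of nodes already forces the surface to be a symmetroid.

\begin{proposition}
Let $S$ be an irreducible quartic surface. Suppose that it has a singular line and at least six isolated singularities, or a singular smooth conic and at least four. Then $S$ is a symmetroid.
\end{proposition}

\begin{proof}
Let $L$ be a singular line that lies in at most two tropes. By Lemma~\ref{lem:bundle}, there are two tropes through $L$ with two nodes each, and two further planes through $L$ with nodes $p_1$ and $p_2$. Choose a node $p_3$ in the first trope such that the $p_i$ span a plane $\Pi$. Then $L \not\subset \Pi$. Write $F|_\Pi = \alpha z^2 + 2\beta z + \gamma$ with $\alpha,\beta,\gamma \in \C[x_1,x_2]$.

The sextic $\beta^2 - \alpha\gamma$ has a double root for each $p_i$ and a root at the second trope, so it is zero. Hence $F|_\Pi$ is a square, a binary quartic, or a squarefree binary quadric times the square of a linear form. The second case is impossible, since the quartic would have three double roots. The third would make the $p_i$ collinear. So (1) holds.

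For a conic, use \eqref{eq:Ks}. A singular point outside $\V(x_0)$ lies on one quadric $\V(q + sx_0^2)$, and is then singular on $\V(K_s)$. Since $\partial K_s/\partial s = 2(q + sx_0^2)$, the value $s$ is a multiple root of $\det K_s$. This polynomial has degree $5$, so it has at most two multiple roots. Each accounts for at most one isolated singularity if $K_s$ has rank $3$, and at most two if it has rank $2$. Proposition~\ref{prop:conic} now applies.
\end{proof}

\section{Quartic Symmetroids in Higher Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Suppose that $S$ is not a cone. Then the $A_i$ are linearly independent. Send a smooth point $x \in S$ to the kernel of $A(x)$, and let $Y \subset \PP^3$ be the closure of the image. Let $J(y)$ be the matrix with columns $A_0y, \dots, A_ny$. The fibre over $y$ is open in the linear space $\PP(\ker J(y))$. Hence $S$ is birational to the product of $Y$ and a projective space, and $J$ has rank $\dim Y + 1$ at a general point of $Y$. It suffices to treat the cases where $Y$ is a surface or a curve.

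Let $Y = \V(g)$ be a surface. If $J$ had rank at most $3$ on all of $\PP^3$, its kernel would be a vector bundle near a general point of $Y$, and all nearby points would lie in $Y$. So we can choose five columns $A_iy$ of generic rank $4$. Their signed maximal minors are $gh_i$, for forms $h_i$ that are not all zero, and $\sum h_iA_iy = 0$. Put $Q_i = y^TA_iy$. Then $\sum h_iQ_i = 0$, and differentiation gives $\sum Q_i\,dh_i = 0$. If $\deg h_i \le 1$, one of these identities is a linear relation between the $Q_i$. Hence $\deg g \le 2$, and $Y$ is rational.

Let $Y$ be a curve. The tangent hyperplane at $x$ is $\V(y^TAy)$, where $y$ spans $\ker A(x)$. So the dual variety of $S$ is a curve $E$, and it is non-degenerate since $S$ is not a cone. A line in $\PP^n$ is a pencil of hyperplane sections of $E$. The Wronskians of these pencils span a linear system on the normalisation of $E$. By biduality, its moving part has degree $\deg S = 4$. At a general point of $E$, there are hyperplanes with contact of orders $n-1$ and $n$. Their Wronskian vanishes there to order $2n - 2 \ge 6$, a contradiction.

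Finally, a symmetroid that is a cone is a cone over a symmetroid, and is birational to the product of its base and a projective space. The last claim follows, since a stably rational surface is rational.
\end{proof}

\section{Examples}

\noindent In all the examples, $L = \V(x_1,x_2)$ and $\Delta \neq 0$. The surfaces are irreducible, and they are rational by Tsen's theorem. They are symmetroids by Theorem~\ref{thm:criterion}.

\begin{example}[Lines of type $\sA_1$]\label{ex:ordinary}
Consider \eqref{eq:general} and \eqref{eq:PR}. Any two polynomials $P$ and $R$ of degree $4$ can be obtained. The plane $\V(x_1)$ is then not a root of $\Delta$. We can also obtain any $P$ of degree $2$ and any $R \ne 0$ of degree at most $3$, by taking $\gamma = 0$ and $\beta$ general. The residual conic in $\V(x_1)$ then consists of two distinct lines that meet on $L$. In both cases, all singular points outside $L$ lie in the chart \eqref{eq:PR}.

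Let $P$ have simple roots. The discriminant of $\Phi$ with respect to $(x_0,x_3)$ is $P$, regarded as a binary quartic. It is neither zero nor a fourth power, so $L$ has type $\sA_1$ by Section~\ref{sec:degenerate}. A root of $R$ of multiplicity $k$ gives $\sD_{2k}$ if it is a root of $P$, and $\sA_{2k-1}$ otherwise. There are no other singularities. This realises the first row of Table~\ref{tab:types}, apart from $2\sA_3 + \sA_1$ and $2\sA_3 + 2\sA_1$.

If instead $P$ and $R$ have a common double root, there is a second line, and both lines have type $\sA_1$. With $P$ and $R$ of degree $4$, the remaining roots give $2\sA_1$, $3\sA_1$, $4\sA_1$, $\sA_3$ and $\sD_4$. With $P = t^2$, the choices $R = t^2$ and $R = t^2(t-1)$ give no node and one node.
\end{example}

\begin{example}\label{ex:2A3}
For $a \neq 0$, let
\[
F = x_1x_2x_3^2 + (x_1 + ax_2)\,x_0\,\big((x_1 + x_2)x_0 + x_1x_2\big).
\]
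Up to a scalar, $\Delta = (x_1x_2)^3(x_1 + ax_2)^2$, and its three roots are tropes. The points $[0:1:0:0]$ and $[0:0:1:0]$ have type $\sA_3$. The third trope contains two nodes outside $L$ if $a \neq 1$, and one if $a = 1$. The discriminant of $\Phi$ with respect to $(x_1,x_2)$ is $(x_3^2 + (1+a)x_0^2)^2 - 4ax_0^4$, so $L$ has type $\sA_1$. For $a \ne 1$, this discriminant has simple roots, so $L$ consists of normal crossings and pinch points.
\end{example}

\begin{example}[Lines of type $\sA_2$]\label{ex:cuspidal}
Take case (c) of Section~\ref{sec:degenerate} with $c = -x_2^3$. Then $R$ is an arbitrary monic quartic and $e$ is arbitrary modulo $R$. A common root of $R$ and $e$ is a trope, so (1) holds whenever there is one.

If $R$ has simple roots and $e$ vanishes at $k \geq 1$ of them, we get $k\sA_1$. For $R = t^4$ and $e \equiv t$, there is no singular point outside $L$. For $R = t^2(t^2-1)$ and $t^2 \mid e$, there is a second line of type $\sA_1$, with zero, one or two nodes. For $R = t^3(t-1)$ and $t^3 \mid e$, there is a second line of type $\sA_2$, with zero nodes or one.

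The quartics $x_0x_1^2x_3 + (x_0 + x_3)\rho$ have the trope $\V(x_0 + x_3)$. They give $\sA_5$ for $\rho = x_2^3$, and $\sA_3 + \sA_1$ for $\rho = x_2^2(x_2 - x_1)$. The quartic $x_0x_1^2x_3 + x_0x_2^3 - x_2^4$ has the trope $\V(x_0)$ and gives $\sA_3$.
\end{example}

\begin{example}[Lines of types $\sA_3$ and $\sA_4$]\label{ex:tacnodal}
The quartic $x_0x_1^2x_3 - x_2^4$ has the trope $\V(x_0)$, a line of type $\sA_3$ and an isolated $\sA_3$. The quartics
\[
x_0^2x_1^2 + x_1x_3(x_2^2 - x_1^2) + d, \qquad (x_0x_1 + x_2^2)^2 + x_1^2x_2x_3 + ax_1^4,
\]
where $x_1 \nmid d$, satisfy (1) with $\Pi = \V(x_1)$. The first has a line of type $\sA_3$, and a node for each of the values $t = \pm1$ where $d$ vanishes. The second has a line of type $\sA_4$. It has one node if $a = 0$, and none otherwise.
\end{example}

\begin{example}[The fourth family]\label{ex:four}
The quartic
\[
x_0x_1x_2x_3 + (x_0 + x_3)(x_1^3 + x_2^3)
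\]
is the determinant of \eqref{eq:m4} with $m = 0$ and $a = a' = b = b' = 1$. Its singular locus consists of $L$ and three nodes, and it has two triple points on $L$. Here $\Delta = x_1x_2(x_1^3 + x_2^3)^2/4$ is not a square, and no trope contains $L$.
\end{example}

\end{document}
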